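\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\defi}[1]{{\bf\upshape\sffamily #1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\oo}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\coker}{\operatorname{coker}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main-thm*}{Main Theorem}
\newtheorem*{direct*}{Frobenius Direct Images on Flag Varieties}
\newtheorem*{vanish*}{Cohomology Vanishing for Frobenius Pullbacks}
\newtheorem*{veronese*}{F-thresholds of Veronese Rings}
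\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Diagonal F-thresholds for flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the diagonal $F$-threshold of the homogeneous coordinate ring of a flag variety $G/P$, for every semisimple group in every positive characteristic. It holds for all polarizations above an explicit bound, and for all polarizations if $G/P$ is a full flag variety or is (co)minuscule. In the remaining cases we obtain explicit upper and lower bounds. The main tool is a description of Frobenius direct images of line bundles, which yields a vanishing theorem for Frobenius pullbacks of arbitrary coherent sheaves. The formula reflects a general phenomenon: for any standard graded domain, the diagonal $F$-threshold is bounded below in terms of a Frobenius--Seshadri constant, and the bound is asymptotically exact along Veronese subrings.
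\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Over the complex numbers, the homogeneous coordinate ring of a flag variety is a sum of irreducible representations, and the Borel--Weil--Bott theorem answers most questions about it. In characteristic $p>0$ the ring is also a module over its subring of $q$-th powers. This module is understood only for special families, such as quadrics and Grassmannians of two-planes \cite{Tri,RSV}. The degrees of its generators are measured asymptotically by an \defi{$F$-threshold}, an invariant introduced in \cite{MTW,HMTW} and shown to exist in general in \cite{DSNP}. Betti, Raicu, Romeo and Singh \cite{BRRS} computed it for determinantal and Pfaffian hypersurfaces, using cohomology vanishing on flag varieties of type $A$. Here we compute it for the flag varieties themselves, in all types, and we identify the geometric quantity that governs it for high Veronese subrings of any graded domain.

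Let $\kk$ be an algebraically closed field of characteristic $p>0$, and let $q=p^s$ with $s\geq1$. For a standard graded $\kk$-algebra $R$ with maximal homogeneous ideal $\mf m$, the \defi{socle degree} of $R/\mf m^{[q]}$ and the \defi{diagonal $F$-threshold} of $R$ are
\[
v_R(q)=\max\{d:(R/\mf m^{[q]})_d\neq0\},\qquad c(R)=\lim_{q\to\infty}\frac{v_R(q)}{q}.
\]
Let $G$ be a simply connected semisimple group with Weyl group $W$, let $B\subseteq P\subsetneq G$ be a Borel and a parabolic subgroup, and let $X=G/P$. We write $\nu_j=\langle\nu,\alpha_j^\vee\rangle$ for the coordinates of a weight $\nu$ in the basis of fundamental weights $\omega_j$, and $\rho=\sum\omega_j$. Let $J$ index the simple roots that are not roots of the Levi factor of $P$. The line bundles on $X$ are the $\mc O(\nu)$ with $\nu=\sum_{j\in J}\nu_j\omega_j$. For $j\in J$ we define integers $\iota_j$ and $h_j$ by
\[
\omega_X^{-1}=\mc O\Big(\sum_{j\in J}\iota_j\omega_j\Big),\qquad h_j=1+\max_{w\in W}\langle w\rho,\alpha_j^\vee\rangle .
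\]
One has $2\leq\iota_j\leq h_j$. The number $h_j$ is the Coxeter number of the simple factor containing $\alpha_j$ if $\alpha_j$ is short, and the dual Coxeter number otherwise.

\begin{main-thm*}
Let $\mc O(\lambda)$ be ample on $X=G/P$, and let $R=\bigoplus_{d\geq0}H^0(X,\mc O(d\lambda))$. Then
\begin{equation}\label{eq:bounds}
1+\max_{j\in J}\frac{\iota_j-1}{\lambda_j}\ \leq\ c(R)\ \leq\ 1+\max_{j\in J}\frac{h_j-1}{\lambda_j}.
\end{equation}
Suppose that one of the following holds.
\begin{enumerate}
\item $P$ is arbitrary, and $\lambda_j\geq h_j-3$ for all $j\in J$.
\item $P=B$, and $\lambda$ is arbitrary.
\item $X$ is a product of minuscule or cominuscule varieties, and $\lambda$ is arbitrary.
\end{enumerate}
Then for every $q$ we have
\begin{equation}\label{eq:formula}
v_R(q)=q-1+\max_{j\in J}\left\lceil\frac{(q-1)(\iota_j-1)}{\lambda_j}\right\rceil,
\quad\text{and so}\quad
c(R)=1+\max_{j\in J}\frac{\iota_j-1}{\lambda_j}.
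\end{equation}
\end{main-thm*}

There is no restriction on $p$, and the answer does not depend on it. In the minimal embeddings, case (3) gives $c(R)=n+1$ for the Lagrangian Grassmannian $LG(n,2n)$ and $c(R)=2n-2$ for the spinor variety of type $D_n$. For the Cayley plane and the Freudenthal variety it gives $12$ and $18$. We deduce from case (2) the $F$-threshold of every Schubert variety in $G/B$, and from case (3) the $F$-threshold of $\mf m$ with respect to every homogeneous $\mf m$-primary ideal (Corollaries~\ref{cor:schubert} and~\ref{cor:all-ideals}).

We expect \eqref{eq:formula} to hold without any hypothesis, but we have not proved this. In Picard rank one, finitely many polarizations of each $X$ are left open. They include the minimal embeddings of most varieties that are not (co)minuscule, and for these we only have \eqref{eq:bounds}.

Some cases of the formula were known. Segre--Veronese rings are toric, and the toric theory is developed in \cite{HWY}. For $G/B$ with $\lambda$ a multiple of $\rho$, the whole Hilbert--Kunz function is computed in \cite{FT}. For quadrics in large characteristic, the value can be read from \cite{Tri}. The $2\times2$ generic and symmetric determinants and the $4\times 4$ Pfaffian are cones over flag varieties, and \eqref{eq:formula} returns the values $2$, $3/2$ and $4$ of \cite{BRRS}. The general lower bound $c(R)\geq-a(R)$ of \cite[Theorem~4.9]{DSNB} reads $c(R)\geq\max\lceil\iota_j/\lambda_j\rceil$ here, so it is often not sharp.

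As in \cite{BRRS}, the upper bounds come from cohomology vanishing. We obtain the vanishing from a structure theorem for the $s$-th iterate $F:X\to X$ of Frobenius. Let $\pi:G/B\to X$ be the projection. If $\mu$ is dominant for the Levi factor of $P$, we call $\mc W_\mu=\pi_*\mc O_{G/B}(\mu)$ a \defi{Borel--Weil bundle}. Let $\Pi$ be the convex hull of $W\rho$.

\begin{direct*}
For every line bundle $\mc O(\nu)$ on $X$, the bundle $F_*\mc O(\nu)$ is a direct summand of an iterated extension of Borel--Weil bundles $\mc W_\mu$ with
\begin{equation}\label{eq:window}
q\mu+(q-1)\rho-\nu\in(q-1)\Pi.
\end{equation}
Moreover, $F_*\mc O(\nu)$ is globally generated if and only if $\nu_j\geq(q-1)(\iota_j-1)$ for all $j\in J$.
\end{direct*}

Up to twist, only finitely many $\mc W_\mu$ occur, and they can be listed independently of $p$ and $q$. The classical filtration of $F_*\mc O(\nu)$, going back to Andersen \cite{And80} (see \cite[Chapter~II.9]{Jan}), has quotients built from \emph{simple} modules of the Levi factor, to which Kempf vanishing does not apply. Allowing summands lets us replace these by induced modules. We do so with the functor $\Hom(\St,-)$ over a Frobenius kernel, where $\St$ is the Steinberg module. The compatibility of this functor with induced modules is due to Andersen and Haboush \cite{And80,Hab}, and its use together with good filtrations appears in \cite{And01,GK}. Related positivity properties of the cokernel of Frobenius on homogeneous spaces are studied in \cite{CO}.

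\begin{vanish*}
Let $\mc F$ be a coherent sheaf on $X$ such that $H^k(X,\mc F\oo\mc W_\mu)=0$ for some $k$ and all dominant weights $\mu$. If $\nu_j\geq(q-1)(h_j-1)$ for all $j\in J$, then
\begin{equation}\label{eq:vanishing}
H^k\big(X,F^*\mc F\oo\mc O(\nu)\big)=0.
\end{equation}
\end{vanish*}

\begin{example}\label{ex:optimal}
Let $\mc F$ be the ideal sheaf of a point. For dominant $\mu$, the bundle $\mc W_\mu$ is globally generated and has no higher cohomology, so the hypothesis holds with $k=1$. The conclusion \eqref{eq:vanishing} implies that $F_*\mc O(\nu)$ is globally generated at the point, hence everywhere by homogeneity. This forces $\nu_j\geq(q-1)(\iota_j-1)$. On (co)minuscule varieties $\iota_j=h_j$, so there the bound on $\nu$ is optimal for every $q$.
\end{example}

The shape of \eqref{eq:formula} has an explanation that does not involve groups. For a standard graded domain $R$ of dimension at least two, put
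\[
\beta(R)=\inf\left\{\frac{m}{q-1}\ :\ m\geq0,\ q=p^s>1,\ F_*\mc O_{\Proj R}(m)\text{ is globally generated}\right\}.
\]
This is a global form of the reciprocal of the Frobenius--Seshadri constant of Musta\c t\u a and Schwede \cite{MS}, and it equals that reciprocal when $\Proj R$ is homogeneous. We write $R^{(n)}$ for the $n$-th Veronese subring, with its standard grading.

\begin{veronese*}
Every standard graded domain $R$ of dimension at least two satisfies $c(R)\geq1+\beta(R)\geq-a(R)$, and
\begin{equation}\label{eq:veronese}
\lim_{n\to\infty}n\big(c(R^{(n)})-1\big)=\beta(R).
\end{equation}
If the infimum defining $\beta(R)$ is attained, then $c(R^{(n)})=1+\beta(R)/n$ for $n\gg0$.
\end{veronese*}

For abelian varieties, a similar relation between generation and multiplication of sections was found by Jiang and Pareschi \cite{JP}, with isogenies in place of Frobenius.

\medskip

\noindent{\bf Organization.} Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:direct} treats Frobenius direct images and cohomology vanishing, and Section~\ref{sec:graded} treats general graded domains. The bounds \eqref{eq:bounds} and case (1) of the Main Theorem are proved in Section~\ref{sec:arbitrary}. Cases (2) and (3) are proved in Section~\ref{sec:special}.

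\section{Preliminaries}\label{sec:prelim}

Throughout, $q=p^s>1$ and $F$ is the $s$-th iterate of the absolute Frobenius. The variety $G/P$ and the bundles $\mc W_\mu$ are defined over $\bb F_p$. We may therefore identify $F$ with the $\kk$-linear Frobenius, from which it differs by an automorphism of $\kk$. All representations are finite dimensional.

\subsection{Graded rings and Frobenius powers}\label{subsec:graded}

For a space $V$ of sections of a line bundle, let $V^{[q]}$ be the space of $q$-th powers of its elements. If $R$ is standard graded, then
\begin{equation}\label{eq:coker}
(R/\mf m^{[q]})_d=\coker\big(R_1^{[q]}\oo R_{d-q}\lra R_d\big).
\end{equation}
If this vanishes for one $d$, then it vanishes for all larger $d$. If $R'$ is a graded quotient of $R$, then $v_{R'}(q)\leq v_R(q)$.

\subsection{Representation theory \cite{Jan}}\label{subsec:rep}

We take the roots of $B$ to be negative, and write $H^0(\mu)=\ind_B^G\mu$. Let $P=LU_P$ be the Levi decomposition, let $I$ index the simple roots of $L$, and let $w_I$ be the longest element of the Weyl group of $L$. For a weight $\mu$ that is dominant for $L$ we put $W_\mu=\ind_B^P\mu$. This is an induced module for $L$, on which $U_P$ acts trivially. We regard all $L$-modules as $P$-modules in this way.

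An $L$-module is \defi{good} if it has a filtration with quotients of the form $W_\mu$, called its \defi{factors}. The multiplicity of $W_\mu$ in a good module $N$ is $\dim\Hom_L(\Delta_\mu,N)$, where $\Delta_\mu$ is the Weyl module. Summands of good modules are good \cite[II.4.16]{Jan}. By theorems of Donkin and Mathieu, so are tensor products of good modules, and so is the restriction to $L$ of each $H^0(\sigma)$ \cite[II.4.21, II.4.24]{Jan}. Grading $H^0(\sigma)$ by the center of $L$, we obtain a $P$-filtration whose quotients are good $L$-modules.

\begin{lemma}\label{lem:factors}
If $N$ is good and $W_\chi$ is a factor of $W_\eta\oo N$, then $\chi-\eta$ is a weight of $N$.
\end{lemma}

\begin{proof}
We have $0\neq\Hom_L(\Delta_\chi,W_\eta\oo N)=\Hom_{B\cap L}(\Delta_\chi,\eta\oo N)$, and $\Delta_\chi$ is generated over $B\cap L$ by a vector of weight $\chi$.
\end{proof}

We write $G_s,P_s,\dots$ for the $s$-th Frobenius kernels. A weight $\sigma$ is \defi{restricted} if $0\leq\sigma_i\leq q-1$ for all $i$. The simple $G_s$-modules are the restrictions of the simple $G$-modules with restricted highest weight \cite[II.3.10]{Jan}. The \defi{Steinberg module} $\St=H^0((q-1)\rho)$ is simple and projective over $G_s$, and it is generated over $B_s$ by its highest weight vector \cite[II.3.18, II.10.2]{Jan}. Likewise
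\[
S=W_{(q-1)\rho}
\]
is the Steinberg module of $L$, and it is simple.

If $\sigma$ is restricted, then $(q-1)\rho-\sigma$ is dominant, so the weights of $H^0(\sigma)$ lie in $(q-1)\Pi$. Since $\Pi=-\Pi$, the definition of $h_j$ gives
\begin{equation}\label{eq:tau}
\tau_j\geq-(q-1)(h_j-1)\quad\text{for all }\tau\in(q-1)\Pi.
\end{equation}

\subsection{Flag varieties and homogeneous bundles \cite{Jan,BK}}\label{subsec:flags}

Let $\mc L(N)$ be the bundle on $X$ associated to a $P$-module $N$, so that $\mc W_\mu=\mc L(W_\mu)$. The sum of the positive roots that are not roots of $L$ is $\kappa=\rho+w_I\rho$, and $\omega_X^{-1}=\mc O(\kappa)$. Therefore
\begin{equation}\label{eq:iota}
\iota_j=1+\langle w_I\rho,\alpha_j^\vee\rangle=1+\langle\rho,w_I\alpha_j^\vee\rangle .
\end{equation}
We use the following standard facts.
\begin{enumerate}
\item[(a)] If $\mu$ is dominant for $L$ and $\mu_j\geq-1$ for all $j\in J$, then $H^k(X,\mc W_\mu)=0$ for $k>0$. This is Kempf vanishing, together with \cite[II.5.4]{Jan}.
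\item[(b)] If $\chi$ and $\eta$ are dominant, then $\mc W_\eta$ is globally generated, and the map
\[
H^0(X,\mc W_\chi)\oo H^0(X,\mc W_\eta)\lra H^0(X,\mc W_\chi\oo\mc W_\eta)
\]
is surjective. Indeed, sections of semi-ample line bundles on $G/B$ restrict onto those on any Schubert variety, such as $P/B$. Those on $G/B\times G/B$ restrict onto those on any $G$-Schubert variety, such as $G/B\times_XG/B$ \cite[Theorems~3.1.1, 3.1.2]{BK}.
\item[(c)] The bundle $\mc S=\mc L(S)$ satisfies $F_*\mc S\simeq\St\oo\,\mc O_X$. For $P=B$ this is the theorem of Andersen and Haboush \cite{And80,Hab}, and the general case follows by applying $\pi_*$.
\end{enumerate}
By (b), the ring $R$ in the Main Theorem is standard graded.

\section{Frobenius direct images and cohomology vanishing}\label{sec:direct}

In this section we prove the two statements about $F_*$ and $F^*$ from the Introduction.

\subsection{The Steinberg functor}\label{subsec:psi}

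For a $P$-module $N$, the group $P/P_s$ acts on
\[
\Psi(N)=\Hom_{P_s}(\St,N).
\]
We view $\Psi(N)$ as a $P$-module through the Frobenius isomorphism $P/P_s\simeq P$. The functor $\Psi$ is exact, because $\St$ remains projective over $P_s$.

\begin{lemma}\label{lem:summand}
For every $P$-module $N$, the bundle $F_*\mc L(N)$ is a direct summand of a finite direct sum of bundles $\mc L\big(\Psi(H^0(\sigma)\oo N)\big)$ with $\sigma$ restricted.
\end{lemma}

\begin{proof}
The group scheme $G_s$ acts trivially on the target of $F:G/P\to G/G_sP\simeq X$, so it acts $\mc O_X$-linearly on $\mc E=F_*\mc L(N)$. Each $G_s$-module $Q$ thus defines a sheaf $\Hom_{G_s}(Q,\mc E)$, additively in $Q$. For the regular module $Q=\Dist(G_s)$ this sheaf is $\mc E$.

Suppose that $Q$ is a $G$-module. By the tensor identity, a local section of $\Hom_{G_s}(Q,\mc E)$ is a $P$-equivariant function from an open subset of $G$ to $Q^*\oo N$ that is invariant under left translation by $G_s$. As $G_s$ is normal, left and right invariance are equivalent. Such functions are therefore the same as $P/P_s$-equivariant functions from the corresponding open subset of $G/G_s$ to $(Q^*\oo N)^{P_s}$. For $Q_\sigma=\St\oo H^0(\sigma)^*$ this gives
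\[
\Hom_{G_s}(Q_\sigma,\mc E)\simeq\mc L\big(\Psi(H^0(\sigma)\oo N)\big).
\]

It remains to see that $\Dist(G_s)$ is a summand of a sum of modules $Q_\sigma$. These are projective, so it is enough that each simple $G_s$-module $E$ be a quotient of one of them. Let $\mu$ be the restricted highest weight of $E$, and let $\sigma=(q-1)\rho-\mu$. The module $H^0(\sigma)\oo E$ has highest weight $(q-1)\rho$, so $\St$ is one of its composition factors. Since $\St$ is projective,
\[
\Hom_{G_s}(Q_\sigma,E)=\Hom_{G_s}(\St,H^0(\sigma)\oo E)\neq0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:psi}
\begin{enumerate}
\item If $N$ is an $L$-module, then $\Psi(N)$ is the $L$-module $(S^*\oo N)^{L_s}$, with the action of $L/L_s\simeq L$.
\item We have $\Psi(W_\chi)=W_\mu$ if $\chi=(q-1)\rho+q\mu$ for a weight $\mu$, and $\Psi(W_\chi)=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module $\St$ is generated over $B_s$ by its highest weight vector. Its coinvariants under $(U_P)_s$ are therefore its top graded piece for the center of $L$, which is $S$ \cite[II.2.11]{Jan}. So every $P_s$-map $\St\to N$ factors through $S$.

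(2) Comparing left and right invariants as in the previous proof gives
\[
\Hom_{P_s}(\St,\ind_B^P\chi)=\ind_{B/B_s}^{P/P_s}\Hom_{B_s}(\St,\chi).
\]
The only simple $B_s$-quotient of $\St$ is the character $(q-1)\rho$. Hence $\Hom_{B_s}(\St,\chi)$ is the character $\chi-(q-1)\rho$ if this weight is divisible by $q$, and it is zero otherwise. In the first case $\mu$ is dominant for $L$, because $q\mu_i\geq-(q-1)$ for $i\in I$.
\end{proof}

\subsection{Filtrations and vanishing}\label{subsec:filtr}

\begin{proof}[Proof of \eqref{eq:window}]
Let $\sigma$ be restricted. The $P$-module $H^0(\sigma)\oo\nu$ has a filtration with quotients $W_{\tau+\nu}$, where each $\tau$ is a weight of $H^0(\sigma)$ and so lies in $(q-1)\Pi$. By exactness of $\Psi$ and Lemma~\ref{lem:psi}(2), the module $\Psi(H^0(\sigma)\oo\nu)$ has a filtration with quotients $W_\mu$ such that $(q-1)\rho+q\mu=\tau+\nu$. Now apply Lemma~\ref{lem:summand}.
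\end{proof}

\begin{proof}[Proof of \eqref{eq:vanishing}]
Suppose that $\nu_j\geq(q-1)(h_j-1)$ for all $j\in J$. If $\mu$ satisfies \eqref{eq:window}, then \eqref{eq:tau} gives
\[
q\mu_j\geq\nu_j-(q-1)-(q-1)(h_j-1)\geq-(q-1),
\]
so $\mu_j\geq0$. Thus $F_*\mc O(\nu)$ is a summand of an iterated extension of bundles $\mc W_\mu$ with $\mu$ dominant. Extensions of vector bundles stay exact after tensoring with $\mc F$, and so $H^k(X,\mc F\oo F_*\mc O(\nu))=0$. Since $F$ is affine, this group equals $H^k(X,F^*\mc F\oo\mc O(\nu))$.
\end{proof}

\subsection{Global generation}\label{subsec:gg}

For a line bundle $\mc O(\nu)$ on $X$, consider the $L$-module $V=S^*\oo\nu$. It is simple, with highest weight $\eta=\nu-(q-1)w_I\rho$. By \eqref{eq:iota},
\begin{equation}\label{eq:eta}
\eta_i=q-1\ \text{ for }i\in I,\qquad\eta_j=\nu_j-(q-1)(\iota_j-1)\ \text{ for }j\in J.
\end{equation}
So $W_\eta$ is a twist of $S$ by a character of $P$. In particular it is simple, and $V=W_\eta$. The evaluation pairing of $S$ with $S^*$ gives an exact sequence of $L$-modules
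\begin{equation}\label{eq:K}
0\lra K\lra S\oo V\lra\nu\lra0.
\end{equation}

\begin{theorem}\label{thm:gg}
The bundle $F_*\mc O(\nu)$ is globally generated if and only if $\nu_j\geq(q-1)(\iota_j-1)$ for all $j\in J$.
\end{theorem}

\begin{proof}
If the inequalities hold, then $\eta$ is dominant by \eqref{eq:eta}, and $\mc W_\eta$ is globally generated. By \eqref{eq:K}, the line bundle $\mc O(\nu)$ is a quotient of $\mc S\oo H^0(\eta)$. Hence $F_*\mc O(\nu)$ is a quotient of $F_*\mc S\oo H^0(\eta)$, which is trivial by (c).

Conversely, suppose that $\nu_j<(q-1)(\iota_j-1)$ for some $j$. Duality for the finite morphism $F$ gives
\[
\Hom\big(F_*\mc O(\nu),\mc O(\mu)\big)=H^0\big(X,\mc O((q-1)\kappa+q\mu-\nu)\big).
\]
Take $\mu_j=-1$, and take the coordinates of $\mu$ at the other elements of $J$ to be large. Then $(q-1)\kappa+q\mu-\nu$ is dominant. So $F_*\mc O(\nu)$ has a non-zero map to $\mc O(\mu)$, which has no sections, and it is not globally generated.
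\end{proof}

\section{Standard graded domains}\label{sec:graded}

In this section $R$ is any standard graded domain of dimension at least two, $Y=\Proj R$, and $\beta=\beta(R)$. The number $\beta$ is finite, because $F_*\mc O_Y(qm)=(F_*\mc O_Y)(m)$ is globally generated for $m\gg0$. We prove the theorem on Veronese rings, beginning with the estimate that also gives the lower bounds in the Main Theorem.

\subsection{The lower bound}

\begin{lemma}\label{lem:lower}
The integer $m=v_R(q)+1-q$ is non-negative, and $F_*\mc O_Y(m)$ is globally generated. Consequently $v_R(q)\geq(q-1)(1+\beta)$.
\end{lemma}

\begin{proof}
We have $m\geq0$ since $R_{q-1}\neq0$. Let $R$ act on $\bigoplus_{t\geq0}R_{m+tq}$ through $q$-th powers. The associated sheaf is $F_*\mc O_Y(m)$. For $t\geq1$ we have $m+tq>v_R(q)$, so $R_{m+tq}=R_1^{[q]}\cdot R_{m+(t-1)q}$ by \eqref{eq:coker}. The module is thus generated in degree $t=0$, and its sheaf is globally generated. It follows that $m\geq(q-1)\beta$.
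\end{proof}

In particular $c(R)\geq1+\beta$. To compare this with $a=a(R)$, let $r=\dim Y$. Multiplication by a non-zero linear form maps $H^r(Y,\mc O_Y(t))$ onto $H^r(Y,\mc O_Y(t+1))$, so these groups vanish exactly for $t\geq a+1$. Suppose that $F_*\mc O_Y(m)$ is globally generated. As $H^r$ is right exact,
\[
H^r\big(Y,\mc O_Y(m+q(a+1))\big)=H^r\big(Y,F_*\mc O_Y(m)\oo\mc O_Y(a+1)\big)=0.
\]
Hence $m\geq(q-1)(-a-1)$, which proves $1+\beta\geq-a$.

\subsection{The upper bound for Veronese subrings}

Write $\Gamma_n=H^0(Y,\mc O_Y(n))$. Fix $q_0>1$ and $m_1\geq0$ such that the direct image of $\mc O_Y(m_1)$ under the $q_0$-power Frobenius is globally generated. Applying Serre vanishing to the kernel of its evaluation map, we find $n_0$ such that
\begin{equation}\label{eq:step}
\Gamma_{q_0n+m_1}=\Gamma_n^{[q_0]}\cdot\Gamma_{m_1}\quad\text{for }n\geq n_0.
\end{equation}
We enlarge $n_0$ so that $R_n=\Gamma_n$ for $n\geq n_0$. For $q=q_0^t$, put $m_t=m_1(q-1)/(q_0-1)$, so that $m_{t+1}=q_0m_t+m_1$. We claim that
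\[
\Gamma_{qn+m_t}=\Gamma_n^{[q]}\cdot\Gamma_{m_t}\quad\text{for }n\geq n_0.
\]
The case $t=1$ is \eqref{eq:step}. If the claim holds for $t$, then \eqref{eq:step} gives
\[
\Gamma_{q_0(qn+m_t)+m_1}=\big(\Gamma_n^{[q]}\cdot\Gamma_{m_t}\big)^{[q_0]}\cdot\Gamma_{m_1}\subseteq\Gamma_n^{[qq_0]}\cdot\Gamma_{m_{t+1}},
\]
which is the claim for $t+1$.

Now let $n\geq n_0$ and $d>q+m_t/n$. Then
\[
R_{nd}=R_{qn+m_t}\cdot R_{nd-qn-m_t}\subseteq R_n^{[q]}\cdot\Gamma_{n(d-q)}=R_n^{[q]}\cdot R_{n(d-q)}.
\]
Thus $v_{R^{(n)}}(q)\leq q+m_t/n$. We let $t\to\infty$, and combine the result with Lemma~\ref{lem:lower} and the evident inequality $\beta(R^{(n)})\geq\beta/n$. This yields
\[
\beta\ \leq\ n\big(c(R^{(n)})-1\big)\ \leq\ \frac{m_1}{q_0-1}\qquad\text{for }n\geq n_0.
\]
The right side can be chosen arbitrarily close to $\beta$, and equal to $\beta$ if the infimum is attained. This proves \eqref{eq:veronese} and the statement following it.

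\section{Arbitrary flag varieties}\label{sec:arbitrary}

We return to the ring $R$ of the Main Theorem, and prove \eqref{eq:bounds} and case (1). For dominant line bundles $\mc O(\nu)$ on $X$, consider the multiplication map
\[
\psi_\nu:H^0(\lambda)^{[q]}\oo H^0(\nu)\lra H^0(q\lambda+\nu).
\]
By \eqref{eq:coker}, the map $\psi_{m\lambda}$ is surjective if and only if $v_R(q)\leq q-1+m$.

\begin{theorem}\label{thm:surj}
The map $\psi_\nu$ is surjective in each of the following cases.
\begin{enumerate}
\item[(i)] $\nu_j\geq(q-1)(h_j-1)$ for all $j\in J$.
\item[(ii)] $\nu_j\geq(q-1)(\iota_j-1)$ and $\lambda_j\geq h_j-3$ for all $j\in J$.
\end{enumerate}
\end{theorem}

\subsection{The two bounds}

\begin{proof}[Proof of Theorem~\ref{thm:surj}(i)]
Define $\mc M$ by the exact sequence
\[
0\lra\mc M\lra H^0(\lambda)\oo\mc O_X\lra\mc O(\lambda)\lra0.
\]
Tensoring with $\mc W_\mu$ and using (a) and (b), we get $H^1(X,\mc M\oo\mc W_\mu)=0$ for every dominant $\mu$. Hence $H^1(X,F^*\mc M\oo\mc O(\nu))=0$ by \eqref{eq:vanishing}. Pulling back the sequence by $F$ and twisting by $\mc O(\nu)$ shows that this group contains $\coker\psi_\nu$.
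\end{proof}

Lemma~\ref{lem:lower} and Theorem~\ref{thm:gg} bound $v_R(q)$ from below, and Theorem~\ref{thm:surj}(i) bounds it from above:
\begin{equation}\label{eq:v-bounds}
\max_{j\in J}\left\lceil\frac{(q-1)(\iota_j-1)}{\lambda_j}\right\rceil\ \leq\ v_R(q)+1-q\ \leq\ \max_{j\in J}\left\lceil\frac{(q-1)(h_j-1)}{\lambda_j}\right\rceil.
\end{equation}
Dividing by $q$ and passing to the limit proves \eqref{eq:bounds}.

\subsection{The sharp upper bound}\label{subsec:sharp}

Assume that $\nu_j\geq(q-1)(\iota_j-1)$ for all $j\in J$. The weight $\eta$ of Section~\ref{subsec:gg} is then dominant. Let $\mc K=\mc L(K)$, with $K$ as in \eqref{eq:K}.

\begin{lemma}\label{lem:reduce}
If $H^1(X,\mc K\oo\mc O(q\lambda))=0$, then $\psi_\nu$ is surjective.
\end{lemma}

\begin{proof}
Consider the maps
\begin{align*}
H^0(\lambda)^{[q]}\oo H^0(X,\mc S)\oo H^0(X,\mc W_\eta)&\lra H^0\big(X,\mc S\oo\mc O(q\lambda)\big)\oo H^0(X,\mc W_\eta)\\
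&\lra H^0\big(X,\mc S\oo\mc W_\eta\oo\mc O(q\lambda)\big)\\
&\lra H^0\big(X,\mc O(q\lambda+\nu)\big).
\end{align*}
The first is an isomorphism, by (c) and the projection formula. The second is surjective by (b), since $\mc S\oo\mc O(q\lambda)=\mc W_{(q-1)\rho+q\lambda}$. The third is induced by \eqref{eq:K}, and it is surjective by hypothesis. If we pair the sections of $\mc S$ and $\mc W_\eta$ first, we see that the composite factors through $\psi_\nu$.
\end{proof}

The module $K$ is in general not good. The next lemma shows that it becomes good after applying $\Psi$.

\begin{lemma}\label{lem:kernel}
The bundle $F_*\mc K$ is a direct summand of an iterated extension of Borel--Weil bundles $\mc W_\mu$ with $\mu_j\geq2-h_j$ for all $j\in J$.
\end{lemma}

\begin{proof}
Let $\sigma$ be restricted, and filter $H^0(\sigma)$ as a $P$-module so that the quotients are good $L$-modules. Let $A$ be one of these quotients. By Lemma~\ref{lem:summand} and the exactness of $\Psi$, it suffices to show that $\Psi(A\oo K)$ is good, and that its factors satisfy the stated inequalities.

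The sequence \eqref{eq:K} splits over $L$ after tensoring with $S^*$. Indeed, if $e_a$ and $e_a^*$ are dual bases of $S$ and $S^*$, then $f\mapsto\sum_ae_a^*\oo e_a\oo f$ is an equivariant section of the map $S^*\oo S\oo S^*\to S^*$ that contracts the last two factors. By Lemma~\ref{lem:psi}(1), it follows that $\Psi(A\oo K)$ is a direct summand of $\Psi(A\oo S\oo V)$.

The module $A\oo S\oo V$ is good. By Lemma~\ref{lem:factors}, its factors have highest weights $(q-1)\rho+\tau+\gamma$, where $\tau$ is a weight of $A$ and $\gamma$ is a weight of $V$. By Lemma~\ref{lem:psi}(2), the module $\Psi(A\oo S\oo V)$ is good, with factors $W_\mu$ such that $q\mu=\tau+\gamma$. The same is then true of its summand $\Psi(A\oo K)$.

Each $\gamma$ is obtained from $\eta$ by subtracting simple roots of $L$, so $\gamma_j\geq\eta_j\geq0$ for $j\in J$. Together with \eqref{eq:tau} this gives
\[
q\mu_j\geq-(q-1)(h_j-1)>-q(h_j-1),
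\]
and hence $\mu_j\geq2-h_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surj}(ii)]
For each $\mu$ in Lemma~\ref{lem:kernel} we have $\mu_j+\lambda_j\geq-1$ for all $j\in J$. So $H^1(X,\mc W_{\mu+\lambda})=0$ by (a). Therefore
\[
H^1\big(X,\mc K\oo\mc O(q\lambda)\big)=H^1\big(X,F_*\mc K\oo\mc O(\lambda)\big)=0,
\]
and Lemma~\ref{lem:reduce} applies.
\end{proof}

Taking $\nu=m\lambda$, where $m$ is the left side of \eqref{eq:v-bounds}, we conclude that the first inequality in \eqref{eq:v-bounds} is an equality. This proves case (1) of the Main Theorem.

\section{Full flag varieties and (co)minuscule varieties}\label{sec:special}

We now treat the two families for which no hypothesis on $\lambda$ is needed.

\subsection{Full flag varieties}

If $P=B$, then $S$ is one dimensional and $K=0$. By Lemma~\ref{lem:reduce}, the map $\psi_\nu$ is surjective for every $\lambda$ as soon as $\nu_j\geq(q-1)(\iota_j-1)$ for all $j$. So the first inequality in \eqref{eq:v-bounds} is again an equality, which proves case (2). Here $\iota_j=2$ for all $j$, and the formula extends as follows.

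\begin{corollary}\label{cor:schubert}
Let $X_w\subseteq G/B$ be a Schubert variety with $w\neq1$, let $\mc O(\lambda)$ be ample, and let $R_w=\bigoplus_{d\geq 0}H^0(X_w,\mc O(d\lambda))$. Let $\ell$ be the minimum of the $\lambda_j$ over the simple reflections $s_j\leq w$. Then
\[
v_{R_w}(q)=q-1+\left\lceil\frac{q-1}{\ell}\right\rceil\quad\text{and}\quad c(R_w)=1+\frac1\ell.
\]
\end{corollary}

\begin{proof}
Choose $s_j\leq w$ with $\lambda_j=\ell$, and let $u$ be the longest element of the subgroup generated by the simple reflections below $w$. Then $X_{s_j}\subseteq X_w\subseteq X_u$, and the restriction maps $R_u\to R_w\to R_{s_j}$ are surjective \cite[Theorem~3.1.1]{BK}. Both $X_u$ and $X_{s_j}$ are full flag varieties of Levi subgroups. By case (2), the rings $R_u$ and $R_{s_j}$ both have the stated socle degree, and that of $R_w$ lies between them.
\end{proof}

\subsection{Minuscule and cominuscule varieties}

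In case (3), each simple factor of $G$ contains at most one $j\in J$. For this $j$, either no root has coefficient $2$ or more at $\alpha_j$, or no coroot has coefficient $2$ or more at $\alpha_j^\vee$.

Consider the root $\theta=w_I\alpha_j$. It is dominant for $L$, because $\alpha_j$ is antidominant for $L$. It has coefficient $1$ at $\alpha_j$, and $\theta^\vee$ has coefficient $1$ at $\alpha_j^\vee$. If $\langle\theta,\alpha_j^\vee\rangle<0$, then $\theta+\alpha_j$ is a root and $\theta^\vee+\alpha_j^\vee$ is a coroot, each with coefficient $2$. This is excluded, so $\theta$ is dominant for $G$. Thus $\theta^\vee$ has the greatest height in the $W$-orbit of $\alpha_j^\vee$, and \eqref{eq:iota} gives $\iota_j=h_j$. The two sides of \eqref{eq:v-bounds} agree, which completes the proof of the Main Theorem.

For the minimal embedding, we can replace $\mf m^{[q]}$ by the Frobenius power of any homogeneous $\mf m$-primary ideal.

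\begin{corollary}\label{cor:all-ideals}
Let $X$ be minuscule or cominuscule with $J=\{j\}$, let $\lambda=\omega_j$, and let $\iota=\iota_j$. Let $\mf b\subset R$ be a homogeneous $\mf m$-primary ideal, and let $e$ be the largest degree in which $R/\mf b$ is non-zero. Then the largest degree in which $R/\mf b^{[q]}$ is non-zero is $qe+(q-1)\iota$. In particular, the $F$-threshold of $\mf m$ with respect to $\mf b$ is $e+\iota$.
\end{corollary}

\begin{proof}
By \eqref{eq:formula} we have $v_R(q)=(q-1)\iota$, so $R$ is generated over $R^q$ in degrees at most $(q-1)\iota$. A form of degree greater than $qe+(q-1)\iota$ is therefore a sum of terms $r^qg$ with $\deg r>e$, and it lies in $\mf b^{[q]}$.

For the converse, the trace $F_*\omega_X^{1-q}\to\mc O_X$ gives maps $R_{(q-1)\iota+tq}\to R_t$ for all $t\in\bb Z$. Extending by zero in the other degrees, we get an additive map $\phi:R\to R$ with $\phi(r^qg)=r\phi(g)$. Since $X$ is Frobenius split \cite[Theorem~2.2.5]{BK}, there is $g\in R_{(q-1)\iota}$ with $\phi(g)=1$. Choose $r\in R_e$ outside $\mf b$. Then $\phi(r^qg)=r$, while $\phi(\mf b^{[q]})\subseteq\mf b$. So $r^qg$ is a form of degree $qe+(q-1)\iota$ outside $\mf b^{[q]}$.
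\end{proof}

\end{document}
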